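\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\sn}{S^{N-1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A boundary gradient depending on the normal]
{The torsion problem with a boundary gradient depending on the normal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the overdetermined torsion problem in which $|\nabla u|$ is prescribed on the boundary
as a function $g(\nu)$ of the outer normal. In every dimension, we prove that it has a smooth
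uniformly convex solution for every smooth, positive, even $g$. Without symmetry a solution need
not exist, but it always does after multiplying $g$ by a suitable factor $e^{a\cdot\nu}$.
The proof rests on two-sided a priori bounds for the curvatures of the free boundary.
\end{abstract}

\maketitle

\section{Introduction}

When an elliptic equation is given both Dirichlet and Neumann data, only special domains can
carry a solution, and the first task is to decide whether there are any. The model case is the
torsion problem. For a bounded smooth domain $\Om\subset\rn$, $N\ge2$, its \emph{torsion function}
$u=u_\Om$ is the solution of
\begin{equation}\label{torsion}
-\Delta u=1\quad\text{in }\Om,\qquad u=0\quad\text{on }\p\Om .
\end{equation}
By the theorem of Serrin \cite{Se} (see also Weinberger \cite{We}), $|\nabla u|$ is constant on
$\p\Om$ only if $\Om$ is a ball.

Here the Neumann datum is a function of the outer unit normal $\nu$. Given a positive
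$g\in C^\infty(\sn)$, we look for a domain $\Om$ such that
\begin{equation}\label{Pg}
\begin{cases}
-\Delta u=1&\text{in }\Om,\\
u=0&\text{on }\p\Om,\\
|\nabla u|=g(\nu)&\text{on }\p\Om .
\end{cases}
\end{equation}
For instance, ellipsoids solve \eqref{Pg} when $g^{-2}$ is a positive definite quadratic form.
In the small slope approximation, the graph of $u$ is a drop resting on a substrate whose contact
angle depends on the direction of the contact line. Direction dependent conditions arise in the
large scale limit of periodic media, see \cite{FS}.

For the Bernoulli problem in a convex ring, the condition $|\nabla u|=g(\nu)$ was treated by
Bianchini \cite{Bi}. For the torsion problem, Bianchini, Henrot and Salani \cite{BHS} solved the
case of a homogeneous datum $g(x)$ depending on the position, and pointed out that the case of a
datum depending on the normal had not been studied. In the plane, Mira \cite{Mi} proved a rigidity
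theorem for overdetermined conditions of this kind, assuming that a suitable model solution is
already given. We know of no general existence theorem for \eqref{Pg} in the literature.

Problem \eqref{Pg} should be distinguished from the Minkowski problem for torsional rigidity
\cite{CF}, where one prescribes the image of the measure $|\nabla u|^2d\mathcal H^{N-1}$ under the
Gauss map, and which is variational. It is closer to the problem of prescribing the mean curvature
of a closed convex hypersurface as a function of the normal. Guan and Guan \cite{GG} solved the
latter for data invariant under a group without fixed points, and Sheng, Trudinger and Wang
\cite{STW} solved it for arbitrary data up to a factor $e^{a\cdot\nu}$.

We prove both statements for \eqref{Pg}, in every dimension and with no smallness or convexity
assumption on $g$. More generally, let $G$ satisfy
\begin{equation}\label{assG}
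\begin{cases}
G\in C^\infty(\sn\times\R),\quad G>0,\\
G(\nu,s)\text{ is nondecreasing in }s,\\
\min_{\nu}G(\nu,s)\to+\infty\text{ as }s\to+\infty .
\end{cases}
\end{equation}
We find a uniformly convex domain $\Om$ and a vector $a\in\rn$ such that
\begin{equation}\label{PG}
|\nabla u_\Om|=G(\nu,a\cdot\nu)\qquad\text{on }\p\Om .
\end{equation}
The normal speed of $t\mapsto\Om+ta$ is $a\cdot\nu$. Hence \eqref{PG} describes the travelling
waves of an anisotropic version of the quasi-static droplet model of \cite{GK}, in which a contact
line with normal $\nu$ and speed $s$ has slope $G(\nu,s)$.

As in \cite{GG}, existence comes from a degree argument, so the work lies in the a priori
estimates. The main one is a lower bound for the principal curvatures. The datum controls the
inradius of a convex solution, but there is no evident control of its diameter: slabs and round
cylinders satisfy \eqref{Pg} with constant $g$, and a family of solutions could in principle
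degenerate to an unbounded domain of this type. We exclude this by comparing the Hessian of
$\sqrt u$ with the square root of Weinberger's function $|\nabla u|^2+2u/N$.

The paper is organized as follows. Section \ref{secEx} contains the existence theorem and reduces
it to the results of the later sections. In Section \ref{secBasic} we estimate the gradient, the
inradius and the vector $a$. The curvatures are bounded from above in Section \ref{secReg} and from
below in Section \ref{secConv}. In Section \ref{secSym} we prove a symmetry result, which shows that
the vector $a$ cannot be dropped, and we obtain uniqueness for nearly constant data. We do not
decide whether the solution is unique for general data, nor whether every solution is convex.

\section{The existence theorem}\label{secEx}

We denote by $\K$ the class of bounded convex domains of $\rn$ whose boundary is of class
$C^\infty$ and has positive principal curvatures.

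\begin{theorem}\label{main}
Let $G$ satisfy \eqref{assG}. Then there exist $\Om\in\K$ and $a\in\rn$ which solve \eqref{PG}.
If $\Gamma$ is a subgroup of $O(N)$ and $G(\gamma\nu,s)=G(\nu,s)$ for all $\gamma\in\Gamma$, they
can be chosen so that $\gamma\Om=\Om$ and $\gamma a=a$ for all $\gamma\in\Gamma$.
\end{theorem}

For Problem \eqref{Pg} this gives the following.

\begin{corollary}\label{cor}
Let $g\in C^\infty(\sn)$ be positive.
\begin{itemize}
\item[(i)] If $g$ is even, or more generally invariant under a subgroup of $O(N)$ which fixes no
nonzero vector, then \eqref{Pg} has a solution $\Om\in\K$.
\item[(ii)] In every case there is $a\in\rn$, with $|a|\le\log(N\max g/\min g)$, such that
\eqref{Pg} has a solution $\Om\in\K$ for the datum $g(\nu)e^{a\cdot\nu}$.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to $G(\nu,s)=g(\nu)e^s$. In case (i) the vector $a$ is fixed by the group,
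so it vanishes. The bound in (ii) is Lemma \ref{lema}.
\end{proof}

\begin{remark}
Statement (i) is false for general $g$. By Theorem \ref{sym}, if $g(\nu)=e^{b\cdot\nu}$ with
$b\ne0$, then no bounded smooth domain, convex or not, solves \eqref{Pg}.
\end{remark}

The a priori estimates read as follows. They are proved in Propositions \ref{upper} and \ref{lower}.

\begin{theorem}\label{apriori}
Let $g\in C^\infty(\sn)$ satisfy
\begin{equation}\label{Lam}
g\ge1/\Lambda,\qquad \|g\|_{C^2(\sn)}\le\Lambda .
\end{equation}
There are $c,C>0$, depending only on $N$ and $\Lambda$, with the following property. If $\Om\in\K$
solves \eqref{Pg}, then all the principal curvatures of $\p\Om$ lie in $[c,C]$. Moreover, in the
ball of radius $c$ about any of its points, $\p\Om$ is the graph over the tangent hyperplane of a
function whose $C^{2,3/4}$ norm is at most $C$.
\end{theorem}

\subsection{Proof of Theorem \ref{main}}
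We deform the datum to one for which the only solution is a ball. For $t\in[0,1]$ set
$$
G_t(\nu,s)=G(\nu,s)^t\,e^{(1-t)s}.
$$
Each $G_t$ is $\Gamma$-invariant and satisfies \eqref{assG}, and the limit in \eqref{assG} is
uniform in $t$. The group $\Gamma$ may be trivial.

\subsubsection{The functional setting}\label{setting}
Let $X$ and $Y$ be the spaces of $\Gamma$-invariant functions in $C^{2,1/2}(\sn)$ and
$C^{1,1/2}(\sn)$ respectively, and let $V\subset\rn$ be the space of vectors fixed by $\Gamma$.
For a positive $r\in X$, let $\Om_r$ be the starshaped domain with radial function $r$. Let
$\mathcal U\subset X$ be the open set of those $r$ for which $\p\Om_r$ has positive principal
curvatures; such an $\Om_r$ is convex. Denote by $q_r(\theta)$ and $\nu_r(\theta)$ the values of
$|\nabla u_{\Om_r}|$ and of $\nu$ at the point $r(\theta)\theta$. By Hopf's lemma $q_r>0$. Define
$\Phi:[0,1]\times\mathcal U\times V\to Y\times V$ by
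$$
\Phi(t,r,a)=\Big(\log q_r-\log G_t(\nu_r,a\cdot\nu_r),\ \int_{\sn}r^{N+1}\theta\,d\theta\Big).
$$
The zeros of $\Phi$ are the solutions of \eqref{PG} for $G_t$ with barycenter at the origin.

The map $\Phi$ is smooth. Indeed, for $r$ near $r_0$, the domain $\Om_r$ is the image of
$\Om_{r_0}$ under the $C^{2,1/2}$ diffeomorphism
$$
T_r(x)=x+\chi(x)\,(r-r_0)(x/|x|)\,x/|x|,
$$
where $\chi$ is a smooth function equal to $0$ near the origin and to $1$ near $\p\Om_{r_0}$.
The pull-back of the Dirichlet Laplacian by $T_r$ is an isomorphism between fixed H\"older spaces,
and it depends smoothly on $r$. Hence so does
$u_{\Om_r}\circ T_r\in C^{2,1/2}(\overline\Om_{r_0})$.

\subsubsection{Compactness}\label{compact}
We claim that $\mathcal Z=\Phi^{-1}(0)$ is compact. Let $(t,r,a)\in\mathcal Z$. By Lemma
\ref{smooth}, $\Om_r\in\K$. By Lemma \ref{lema}, $|a|$ is bounded independently of $t$ and $r$.
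Hence $g(\nu)=G_t(\nu,a\cdot\nu)$ satisfies \eqref{Lam} with a fixed $\Lambda$, and Theorem
\ref{apriori} applies.

By Blaschke's rolling theorems \cite[Section 3.2]{Sc}, $\Om_r$ contains a ball of radius $1/C$ and
lies in a ball of radius $1/c$. Since the barycenter is the origin, we also have
$-\Om_r\subset N\Om_r$. It follows that $\Om_r$ lies between two fixed balls centered at the origin,
and so $\theta\cdot\nu_r(\theta)$ is bounded away from zero. By the last assertion of Theorem
\ref{apriori}, $r$ is bounded in $C^{2,3/4}(\sn)$. Thus every sequence in $\mathcal Z$ has a
subsequence converging in $[0,1]\times X\times V$. The limit domain has principal curvatures at
least $c$, so its radial function belongs to $\mathcal U$. This proves the claim.

\subsubsection{The linearized problem}
Let $(t,r,a)\in\mathcal Z$, $\Om=\Om_r$, $u=u_\Om$, and let $g$ be as above. The first component
of $\Phi$ is the boundary value of $H(\nabla u)$, where
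$$
H(p)=\log|p|-\log g(-p/|p|).
$$
Under a variation $\dot r\in X$, the shape derivative $u'$ of $u$ is the harmonic function with
boundary values $|\nabla u|\,(\theta\cdot\nu)\,\dot r$, see \cite[Chapter 5]{HP}. Therefore the
derivative of the first component of $\Phi$ with respect to $r$ is
\begin{equation}\label{lin}
\nabla H(\nabla u)\cdot\big(\nabla u'+\dot r\,D^2u\,\theta\big)=\beta\cdot\nabla u'+\beta_0u',
\end{equation}
where $\beta=\nabla H(\nabla u)$ and $\beta_0$ are smooth on $\p\Om$.

From $\nabla H(p)\cdot p=1$ we get $\beta\cdot\nu=-1/|\nabla u|<0$. By the Schauder theory for the
oblique derivative problem \cite[Theorem 6.31]{GT}, the map $\dot r\mapsto\beta\cdot\nabla u'-u'$
is an isomorphism from $C^{2,1/2}(\sn)$ onto $C^{1,1/2}(\sn)$. It commutes with $\Gamma$, so it is
also an isomorphism from $X$ onto $Y$. It differs from \eqref{lin} by a compact operator, and the
remaining blocks of $D_{(r,a)}\Phi$ have finite rank. Hence
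$D_{(r,a)}\Phi:X\times V\to Y\times V$ is a Fredholm operator of index zero at every point of
$\mathcal Z$.

\subsubsection{The initial datum}\label{initial}
For $t=0$ the boundary condition is $|\nabla u|=e^{a\cdot\nu}$. Theorem \ref{sym} forces $a=0$,
and then Serrin's theorem gives $r\equiv N$ and $u=(N^2-|x|^2)/(2N)$. So $\Phi(0,\cdot)$ has exactly
one zero.

At this zero, if $\dot r$ is a spherical harmonic of degree $k$, then $u'=(|x|/N)^k\,\dot r$ and
\eqref{lin} equals $\frac{1-k}N\dot r$. Decomposing a general $\dot r$ in spherical harmonics
$\dot r_k$, we obtain
\begin{equation}\label{linball}
D_{(r,a)}\Phi\,(\dot r,\dot a)=\Big(\sum_{k\ge0}\frac{1-k}N\,\dot r_k-\dot a\cdot\theta,\
(N+1)N^N\int_{\sn}\dot r_1\,\theta\,d\theta\Big).
\end{equation}
This operator is injective. Having index zero, it is an isomorphism.

\subsubsection{Conclusion}
The theorem now follows from the homotopy invariance of Smale's degree modulo two \cite{Sm}.
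We recall the argument. Assume that $\mathcal Z$ has no point with $t=1$.

By compactness there is a finite dimensional subspace $F\subset Y\times V$ which, together with the
range of $D_{(r,a)}\Phi$, spans $Y\times V$ at all points of a neighborhood $\mathcal N$ of
$\mathcal Z$. We may assume $t<1$ on $\mathcal N$. Then $\mathcal N\cap\Phi^{-1}(F)$ is a smooth
manifold of dimension $\dim F+1$, whose boundary lies in $\{t=0\}$. Let $\mathcal M$ be a relatively
compact open neighborhood of $\mathcal Z$ in this manifold.

If $y\in F$ is small, then $y\notin\Phi(\overline{\mathcal M}\setminus\mathcal M)$. Moreover, by
Paragraph \ref{initial} and the inverse function theorem, the equation $\Phi(0,\cdot)=y$ has exactly
one solution in $\mathcal M$, and this solution is nondegenerate. By Sard's theorem we can take $y$
to be a regular value of $\Phi:\mathcal M\to F$. Then $\mathcal M\cap\Phi^{-1}(y)$ is a compact
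one-dimensional manifold with exactly one boundary point, which is impossible. \qed

\section{Basic properties}\label{secBasic}

From now on $\rho$ denotes the inradius of $\Om$, and $q$ the restriction of $|\nabla u_\Om|$ to
$\p\Om$. The first lemma is classical (see \cite[Chapter 6]{Sp}); we include its short proof.

\begin{lemma}\label{lemgrad}
Let $\Om\in\K$ and $u=u_\Om$. Then $u\le\rho^2/2$ and $|\nabla u|\le\rho$ in $\overline\Om$.
For every $a\in\rn$ there is $y\in\p\Om$ with $a\cdot\nu(y)\le0$ and $q(y)\ge\rho/N$.
\end{lemma}

\begin{proof}
The distance $d$ from $\p\Om$ is concave in $\Om$, with $d\le\rho$ and $|\nabla d|=1$ almost
everywhere. Hence $-\Delta(\rho d-d^2/2)=1-(\rho-d)\Delta d\ge1$ in the weak sense, and so
$u\le\rho d-d^2/2$. This gives $u\le\rho^2/2$ and $q\le\rho$. As $|\nabla u|$ is subharmonic,
$|\nabla u|\le\rho$ in $\Om$.

Let $B$ be an inscribed ball of radius $\rho$. Since $u\ge u_B$ in $B$, we have $q\ge\rho/N$ on
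$\p B\cap\p\Om$. If $a\cdot\nu>0$ on all of this set, a small translation of $\overline B$ in the
direction $-a$ would lie in $\Om$, against the definition of $\rho$.
\end{proof}

In particular, if $\Om\in\K$ solves \eqref{Pg} and \eqref{Lam} holds, then
\begin{equation}\label{rho}
1/\Lambda\le\rho\le N\Lambda .
\end{equation}

\begin{lemma}\label{lema}
Let $G$ satisfy \eqref{assG}. If $\Om\in\K$ and $a\in\rn$ solve \eqref{PG}, then
$$
\min_\nu G(\nu,|a|)\le N\max_\nu G(\nu,0).
$$
\end{lemma}

\begin{proof}
Take $x\in\p\Om$ with $a\cdot\nu(x)=|a|$, and $y$ as in Lemma \ref{lemgrad}. Then
$$
G(\nu(x),|a|)=q(x)\le\rho\le Nq(y)\le NG(\nu(y),0).\qedhere
$$
\end{proof}

\section{Regularity}\label{secReg}

We first show that a bound on the curvatures gives a H\"older bound on them. We use the partial
hodograph transform of Kinderlehrer and Nirenberg \cite{KN}.

\begin{lemma}\label{local}
Let $g$ satisfy \eqref{Lam}, and let $D\in\K$ have principal curvatures at most $1$. Let
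$v\in C^\infty(\overline D)$ be positive in $D$ and satisfy, for a constant $\delta\in[0,1]$,
$$
-\Delta v=\delta,\quad|\nabla v|\le N\Lambda\quad\text{in }D,\qquad
v=0,\quad|\nabla v|=g(\nu)\quad\text{on }\p D .
$$
There are $c,C>0$, depending only on $N$ and $\Lambda$, such that in the ball of radius $c$ about
any point of $\p D$ both $v$ and the function whose graph is $\p D$ have $C^{2,3/4}$ norm at most $C$.
\end{lemma}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $N$, $\Lambda$ and the integrability exponent.
Let the point be the origin, with inner normal $e_N$, and write $x=(x',x_N)$. A unit ball rolls
freely in $D$, so in a fixed neighborhood of the origin $D$ is the epigraph of a convex function
with bounded $C^2$ norm. By \cite[Theorem 9.13]{GT}, $v$ is bounded in $W^{2,p}$ in a smaller
neighborhood, for every $p<\infty$. In particular $\nabla v$ has bounded $C^{1/2}$ norm, and
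$v_N\ge1/(2\Lambda)$ in a ball of controlled radius.

Define $w$ by $w(x',v(x))=x_N$. It is a smooth function on a closed half ball
$\{|y|\le R,\ y_N\ge0\}$ of controlled radius. It is bounded there in $W^{2,p}$ for every $p$, and
$w_N=1/v_N$ lies between two positive constants. The equation for $v$ becomes
\begin{equation}\label{hod}
A_{ij}(\nabla w)w_{ij}:=w_N^2\sum_{i<N}w_{ii}-2w_N\sum_{i<N}w_iw_{iN}+(1+|\nabla'w|^2)w_{NN}
=\delta w_N^3,
\end{equation}
which is uniformly elliptic. On $\{y_N=0\}$ the condition $|\nabla v|=g(\nu)$ becomes
\begin{equation}\label{hodb}
w_N=h(\nabla'w),\qquad
h(\xi)=\sqrt{1+|\xi|^2}\Big/g\Big(\frac{(\xi,-1)}{\sqrt{1+|\xi|^2}}\Big).
\end{equation}
Let $z=w_k$ with $k<N$, and put $b=(\nabla h)(\nabla'w)$ in the whole half ball. Differentiating
\eqref{hod} and \eqref{hodb}, we find
$$
|A_{ij}(\nabla w)z_{ij}|\le C(1+|D^2w|^2),\qquad z_N=b\cdot\nabla'z\ \text{ on }\{y_N=0\},
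\qquad|\nabla b|\le C|D^2w| .
$$

Let $Z=\eta z$, where $\eta$ is a cut-off function supported in $\{|y|<R'\}$, $R'\le R$, and equal
to $1$ for $|y|\le R'/2$. On $\{y_N=0\}$,
$$
Z_N-b(0)\cdot\nabla'Z=(b-b(0))\cdot\nabla'Z+z\,(\eta_N-b\cdot\nabla'\eta).
$$
Apply the $L^p$ estimate of \cite{ADN}, with $p=4N$, to the oblique derivative problem with constant
coefficients $A_{ij}(\nabla w(0))$ and $b(0)$. Bound the trace norm of the boundary datum by the
$W^{1,p}$ norm of the right hand side above. This gives
$$
\|D^2Z\|_{L^p}\le C\sqrt{R'}\,\|D^2Z\|_{L^p}+C(R')\big(1+\|D^2w\|_{L^{2p}}^2\big),
$$
where the first constant does not depend on $R'$. Choosing $R'$ small, we absorb the first term on
the right. So all third derivatives of $w$, except possibly $w_{NNN}$, are bounded in $L^p$ near
the origin. The same then holds for $w_{NNN}$, by differentiating \eqref{hod} in $y_N$. By the
Sobolev embedding $w$ is bounded in $C^{2,3/4}$, and therefore so is $v$. Finally, $\p D$ is the
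graph of $w(\cdot,0)$.
\end{proof}

\begin{lemma}\label{smooth}
If $g$ is smooth and positive, every $C^{2,1/2}$ domain solving \eqref{Pg} is of class $C^\infty$.
\end{lemma}

\begin{proof}
Here $u\in C^{2,1/2}(\overline\Om)$, and its hodograph transform $w\in C^{2,1/2}$ solves \eqref{hod}
and \eqref{hodb}. The tangential difference quotients of $w$ solve linear oblique derivative
problems, with coefficients uniformly bounded in $C^{1/2}$ in the equation and in $C^{1,1/2}$ in the
boundary condition. The Schauder estimates \cite[Section 6.7]{GT} and \eqref{hod} give
$w\in C^{3,1/2}$, and the argument can be iterated.
\end{proof}

\begin{proposition}\label{upper}
Let $g$ satisfy \eqref{Lam} and let $\Om\in\K$ solve \eqref{Pg}. Then the principal curvatures of
$\p\Om$ and $\sup_\Om|D^2u|$ are bounded above in terms of $N$ and $\Lambda$, and the last assertion
of Theorem \ref{apriori} holds.
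\end{proposition}

\begin{proof}
Assume that $\Om_j\in\K$ solve \eqref{Pg} for data $g_j$ satisfying \eqref{Lam}, and that the
largest principal curvature $K_j$ of $\p\Om_j$ tends to infinity. After a translation it is attained
at the origin. Set $D_j=K_j\Om_j$ and $v_j(x)=K_ju_{\Om_j}(x/K_j)$, extended by zero outside $D_j$.
By Lemma \ref{lemgrad} and \eqref{rho}, the assumptions of Lemma \ref{local} hold with
$\delta=1/K_j$. Moreover $\Delta v_j\ge-1/K_j$ in $\rn$, in the sense of distributions.

Along a subsequence, $v_j$ converges locally uniformly to a nonnegative, Lipschitz, subharmonic
function $v$ on $\rn$. Since $|\nabla v_j(0)|\ge1/\Lambda$, Lemma \ref{local} shows that
$v\not\equiv0$. By the same lemma we may assume that, near the origin, $\p D_j$ converges in $C^2$
to a hypersurface with a principal curvature equal to $1$ at the origin. This hypersurface has two
points with linearly independent normals. Each $D_j$ is convex, so $v$ vanishes outside the
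intersection of the two corresponding supporting half-spaces.

That intersection is a wedge. In cylindrical coordinates $(s,\vartheta)$ about its edge it is
$\{|\vartheta|\le\omega/2\}$ with $\omega<\pi$, and $v\le N\Lambda s$. Fix $1<\mu<\pi/\omega$ and
$\ep>0$. For all large $R$, the harmonic function $\ep s^\mu\cos(\mu\vartheta)$ is not smaller than
$v$ on the boundary of $\{|\vartheta|<\omega/2,\ s<R\}$. This set lies in a slab and both functions
are bounded on it, so the maximum principle applies. Letting $R\to\infty$ and then $\ep\to0$, we get
$v\equiv0$, a contradiction.

So the curvatures are at most some $K=K(N,\Lambda)\ge1$. Lemma \ref{local}, applied to $K\Om$, gives
the last assertion of Theorem \ref{apriori} and a bound for $D^2u$ on $\p\Om$. The latter extends
to $\Om$, because the entries of $D^2u$ are harmonic.
\end{proof}

\section{Uniform convexity}\label{secConv}

Let $\Om\in\K$ and $u=u_\Om$, and consider the matrix
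$$
M=-2\sqrt u\;D^2\sqrt u=-D^2u+\frac{\nabla u\otimes\nabla u}{2u}.
$$
The function $\sqrt u$ is concave, by Makar-Limanov \cite{ML} and Kennington \cite{Ke}. We use the
strict form of this fact, due to Caffarelli and Friedman \cite{CaF} for $N=2$ and to Korevaar and
Lewis \cite{KL} in general:
\begin{equation}\label{Mpos}
M\text{ is positive definite at every point of }\Om .
\end{equation}
Lower bounds for $\det M$ in terms of the boundary curvatures were obtained in \cite{MSY}. We need
to go in the opposite direction, and bound the boundary curvatures themselves.

We compare $M$ with the square root of Weinberger's function \cite{We}:
$$
P=|\nabla u|^2+\frac{2u}N,\qquad\varphi=\sqrt P .
$$
These functions are smooth and positive in $\overline\Om$. With $E=D^2u+\frac1NI$ we have
$\nabla P=2E\nabla u$ and $\Delta P=2|E|^2$, whence
\begin{equation}\label{phi}
\varphi\nabla\varphi=E\nabla u,\qquad
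\varphi\Delta\varphi=|E|^2-\frac{|E\nabla u|^2}{P}\ge0 .
\end{equation}

\begin{proposition}\label{lower}
Let $g$ satisfy \eqref{Lam} and let $\Om\in\K$ solve \eqref{Pg}. Then the principal curvatures of
$\p\Om$ are bounded below by a positive constant depending only on $N$ and $\Lambda$.
\end{proposition}

\begin{proof}
We write $c,C$ for positive constants depending only on $N$ and $\Lambda$. Set
$$
\ep=\frac1{2N\rho},\qquad\psi=\varphi-\ep u .
$$
By \eqref{rho}, $c\le\ep\le C$. Using Lemma \ref{lemgrad}, the inequality $2u\le NP$, and
\eqref{phi}, we get
\begin{equation}\label{psi}
\ep q\le\frac1{2N},\qquad\ep u\le\frac\varphi4,\qquad\Delta\psi\ge\ep,\qquad
\psi=q\ \text{ on }\p\Om .
\end{equation}
Let $d$ be the distance from $\p\Om$. By Proposition \ref{upper}, $|\nabla u|\ge1/\Lambda-Cd$.
Comparison with the torsion function of a ball gives $u\ge d^2/(2N)$. Hence $P\ge c$ in $\Om$, and
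altogether
\begin{equation}\label{bounds}
c\le\psi\le\varphi\le C,\qquad|\nabla\psi|+|D^2u|\le C\qquad\text{in }\overline\Om .
\end{equation}

Define
$$
\tau=\inf\Big\{\frac{M(x)\zeta\cdot\zeta}{\psi(x)|\zeta|^2}\ :\ x\in\Om,\ \zeta\in\rn\setminus\{0\}\Big\}.
$$
Let $x_0\in\p\Om$, let $e$ be a unit tangent vector at $x_0$, and let $\kappa(x_0,e)$ be the normal
curvature in that direction. Then $-u_{ee}=q\,\kappa(x_0,e)$ at $x_0$. Along the inner normal at
$x_0$ we have $u_e=O(d)$ and $u=qd+O(d^2)$, so $Me\cdot e/\psi\to\kappa(x_0,e)$. Thus
\begin{equation}\label{ktau}
\kappa(x_0,e)\ge\tau\qquad\text{for all such }x_0\text{ and }e,
\end{equation}
and it is enough to prove that $\tau\ge c$.

\medskip
\emph{Case 1: the infimum is attained.} We may assume that it is attained at $x=0$, for a unit
vector $e$. By \eqref{Mpos}, $\tau>0$. Introduce the following constants, all computed at the origin:
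$$
m=\tau\psi,\qquad\la=\frac{u_e}{2u},\qquad\xi=\frac{\nabla u}P,\qquad
\sigma=e\cdot\xi=\frac{2u}P\,\la .
$$
Then $|\xi|\le C$ and $0\le\la\sigma\le N\la^2$. If $m>1/(2N)$ we are done by \eqref{bounds}, so
assume $m\le1/(2N)$. The vector $e$ is an eigenvector of $M(0)$ with eigenvalue $m$, that is,
\begin{equation}\label{eig}
D^2u\,e=\la\nabla u-me\qquad\text{at the origin.}
\end{equation}

We test $M$ with the affine vector field
$$
\zeta(x)=\zeta_0(x)+m(e\cdot x)\,\xi,\qquad\zeta_0(x)=e+\la x,
$$
and set $f=M\zeta\cdot\zeta$. The term containing $\xi$ serves to cancel a contribution of size
$m^2/u$ to $\Delta f$, which could not be controlled near $\p\Om$. The function $f-\tau\psi|\zeta|^2$
is nonnegative and vanishes at the origin. Hence, at that point,
\begin{equation}\label{touch}
\nabla f=\tau\nabla(\psi|\zeta|^2),\qquad\Delta f\ge\tau\Delta(\psi|\zeta|^2).
\end{equation}

We first compute $\Delta f$. Put $k=\nabla u\cdot\zeta-2\la u$. Then
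$$
f=-D^2u\,\zeta\cdot\zeta+2\la\nabla u\cdot\zeta-2\la^2u+\frac{k^2}{2u}
=f_0+2m(e\cdot x)f_1-m^2(e\cdot x)^2u_{\xi\xi}+\frac{k^2}{2u},
$$
where
$$
f_0=-D^2u\,\zeta_0\cdot\zeta_0+2\la\nabla u\cdot\zeta_0-2\la^2u,\qquad
f_1=-D^2u\,\zeta_0\cdot\xi+\la u_\xi .
$$
Since $\Delta u=-1$, we have $\Delta f_0=2\la^2-4\la^2+2\la^2=0$. At the origin, direct
differentiation and \eqref{eig} give
$$
k=0,\qquad\nabla k=-m(1-u_\xi)\,e=-\frac{2mu}{NP}\,e,\qquad f_1=m\sigma,\qquad
\p_ef_1=-u_{ee\xi}=\p_\xi f_0 .
$$
In particular $\p_\xi f=\p_\xi f_0+2m^2\sigma^2$ at the origin, and there
$$
\Delta f=4m\,\p_ef_1-2m^2u_{\xi\xi}+\frac{|\nabla k|^2}u
=4m\,\p_\xi f-8m^3\sigma^2-2m^2u_{\xi\xi}+\frac{4m^2u}{N^2P^2}.
$$
Next, at the origin,
\begin{equation}\label{zeta}
\nabla|\zeta|^2=2(\la+m\sigma)\,e,\qquad
\Delta|\zeta|^2=2\big(N\la^2+2m\la\sigma+m^2|\xi|^2\big)\ge2N\la^2 .
\end{equation}
The first relation in \eqref{touch} therefore gives
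$\p_\xi f=m\psi_\xi/\psi+2m(\la\sigma+m\sigma^2)$. Substituting, and using \eqref{bounds},
\begin{equation}\label{Df}
\Delta f=m^2\Big(\frac{4\psi_\xi}\psi-2u_{\xi\xi}+\frac{4u}{N^2P^2}+8\la\sigma\Big)
\le Cm^2+8Nm^2\la^2 .
\end{equation}

We now estimate the other side of \eqref{touch}. By \eqref{phi}, \eqref{eig} and $u_e=2\la u$,
$$
\varphi\varphi_e=\la|\nabla u|^2-mu_e+\frac{u_e}N=\la(P-2mu),
\qquad\text{so}\qquad
\psi_e=\la\Big(\varphi-\frac{2mu}\varphi-2\ep u\Big).
$$
The last bracket is nonnegative, because $2mu/\varphi\le Nm\varphi\le\varphi/2$ and
$2\ep u\le\varphi/2$. As $\la\sigma\ge0$, it follows that $(\la+m\sigma)\psi_e\ge0$. With
\eqref{psi} and \eqref{zeta} this yields
\begin{equation}\label{Dh}
\tau\Delta(\psi|\zeta|^2)=\tau\Delta\psi+4\tau(\la+m\sigma)\psi_e+m\Delta|\zeta|^2
\ge\tau\ep+2Nm\la^2 .
\end{equation}
Since $m\le1/4$, we have $8Nm^2\la^2\le2Nm\la^2$. Hence \eqref{touch}, \eqref{Df} and \eqref{Dh}
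give $\tau\ep\le Cm^2\le C\tau^2$. As $\tau>0$, we conclude that $\tau\ge c$.

\medskip
\emph{Case 2: the infimum is not attained.} The concavity of $\sqrt u$ implies that $\sqrt q$ is
concave along segments contained in the boundary, a fact exploited in \cite[Section 5]{BHS}.
What follows is a quantitative, infinitesimal form of that observation.

Take a minimizing sequence $(x_j,\zeta_j)$ with $|\zeta_j|=1$, $x_j\to x_0\in\p\Om$ and
$\zeta_j\to e$. The quantity $(\nabla u\cdot\zeta_j)^2/(2u)$ at $x_j$ stays bounded, so $e$ is
tangent to $\p\Om$ at $x_0$. Since $M\ge-D^2u$, we get $\tau\ge\kappa(x_0,e)$. By \eqref{ktau},
$\tau=\kappa(x_0,e)$ is the smallest principal curvature on the whole of $\p\Om$. In particular
$\tau>0$, and $Se=\tau e$ at $x_0$, where $S=d\nu$ is the shape operator.

Let $n=-\nu(x_0)$. Let $\alpha$ be the geodesic of $\p\Om$ with $\alpha(0)=x_0$ and $\alpha'(0)=e$,
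so that $\alpha''(0)=\tau n$. Denote by $q'$ and $q''$ the derivatives of $q\circ\alpha$ at $0$.
Differentiating $\nabla u=-q\nu$ along $\alpha$, we get at $x_0$
$$
D^2u\,e=q'n-q\tau e .
$$
Differentiating $\frac12|\nabla u|^2=\frac12q^2$ twice along $\alpha$, we get
$|D^2u\,e|^2+q\,u_{een}+q\tau u_{nn}=(q')^2+qq''$. Therefore
$$
u_{ee}=-q\tau,\qquad u_{en}=q',\qquad u_{een}=q''-q\tau^2-\tau u_{nn}.
$$

For small $s>0$ take $x=x_0+sn$ and $\zeta=e-s(q'/q)\,n$. Then $\nabla u(x)\cdot\zeta=O(s^2)$, and
by \eqref{phi}
\begin{align*}
M(x)\zeta\cdot\zeta&=q\tau+s\Big(\tau u_{nn}+q\tau^2+\frac{2(q')^2}q-q''\Big)+O(s^2),\\
\psi(x)|\zeta|^2&=q+s\Big(u_{nn}+\frac1N-\ep q\Big)+O(s^2).
\end{align*}
The first expression is at least $\tau$ times the second. The terms containing $u_{nn}$ cancel, and
\eqref{psi} leaves
\begin{equation}\label{bdry}
\frac\tau{2N}\le q\tau^2+\frac{2(q')^2}q-q'' .
\end{equation}

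We finally use the boundary condition $q=g(\nu)$. The curve $\nu\circ\alpha$ on $\sn$ has velocity
$\tau e$ and covariant acceleration $(\nabla_eS)e$ at $0$. The tensor $S-\tau I$ is nonnegative on
$\p\Om$ and annihilates $e$ at $x_0$, so $(\nabla_vS)e\cdot e=0$ for every tangent vector $v$ at
$x_0$. By the Codazzi equations, $(\nabla_eS)e=0$. Hence $q'=\tau g_e$ and $q''=\tau^2g_{ee}$, where
$g_e$ and $g_{ee}$ are covariant derivatives on the sphere at $\nu(x_0)$. Dividing \eqref{bdry} by
$\tau$, we obtain
$$
\frac1{2N}\le\tau\Big(g+\frac{2g_e^2}g-g_{ee}\Big)\le C\tau ,
$$
and the proof is complete.
\end{proof}

\section{Symmetries}\label{secSym}

The next theorem adapts Serrin's moving plane argument \cite{Se}. It does not depend on the previous
sections and does not require convexity. For a unit vector $e$, let $R_e$ be the reflection with
respect to $e^\perp$.

\begin{theorem}\label{sym}
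Assume that $g(\nu)\ge g(R_e\nu)$ whenever $\nu\cdot e\ge0$. If a bounded, connected, smooth domain
$\Om$ solves \eqref{Pg}, then $\Om$ is symmetric with respect to a hyperplane orthogonal to $e$, and
$g\circ R_e=g$.
\end{theorem}

\begin{proof}
Let $e=e_1$. Move the hyperplane $\{x_1=t\}$ from $t=+\infty$ down to its critical position $T$, as
in \cite{Se}. We may assume $T=\{x_1=0\}$. The reflection $\Sigma$ of the cap $\Om\cap\{x_1>0\}$ is
contained in $\Om$, and
\begin{equation}\label{cap}
\nu_1\ge0\qquad\text{on }\p\Om\cap\{x_1\ge0\}.
\end{equation}
Moreover, either $\p\Sigma$ touches $\p\Om$ at a point $y\notin T$, or $\nu_1=0$ at some point of
$T\cap\p\Om$.

The function $w=u-u\circ R_e$ is harmonic and nonnegative in $\Sigma$. If it vanishes in a component
of $\Sigma$, then $\Om$, being connected, is symmetric with respect to $T$. In that case
$g\circ R_e=g$, because the Gauss map is onto. So assume that $w>0$ in $\Sigma$.

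In the first alternative, let $x=R_ey$, so that $\nu(y)=R_e\nu(x)$. Hopf's lemma gives $q(y)>q(x)$,
that is, $g(R_e\nu(x))>g(\nu(x))$. By \eqref{cap} this contradicts the assumption.

In the second alternative, let the point be the origin, with inner normal $e_N$, and let $S$ be the
shape operator there. By \eqref{cap}, $S_{11}\ge0$ and $S_{1j}=0$ for $1<j<N$. The assumption on $g$
implies that its derivative $g_1$ at $\nu=-e_N$, in the direction $e_1$, is nonnegative. Hence
$u_{1N}(0)=\p_1q=S_{11}g_1\ge0$. Since $u_1(0)=0$,
$$
w\big(s(e_N-e_1)\big)=-2s^2u_{1N}(0)+O(s^3).
$$
So the first derivative of $w$ at the origin in the direction $e_N-e_1$ vanishes, and the second is
nonpositive. This direction enters $\Sigma$ non-tangentially, and by Serrin's corner lemma
\cite[Lemma 1]{Se} one of the two derivatives must be positive. This is a contradiction.
\end{proof}

In particular, every solution of \eqref{Pg} inherits the reflection symmetries of $g$. The function
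$g(\nu)=e^{b\cdot\nu}$, $b\ne0$, satisfies the assumption with $e=b/|b|$ but is not invariant under
$R_e$, so it admits no solution.

We conclude with nearly constant data, for which the a priori estimates give uniqueness in the whole
class $\K$.

\begin{proposition}\label{near}
There is $\delta=\delta(N)>0$ with the following property. If $g$ is smooth and
$\|\log g\|_{C^4(\sn)}<\delta$, then there is exactly one $a=a(g)\in\rn$ for which \eqref{Pg} with
datum $g(\nu)e^{a\cdot\nu}$ has a solution in $\K$. This solution is unique in $\K$ up to
translations, and
$$
a(g)=-\frac N{|\sn|}\int_{\sn}\theta\,\log g(\theta)\,d\theta+o\big(\|\log g\|_{C^4}\big).
$$
In particular, for such $g$, Problem \eqref{Pg} has a solution in $\K$ if and only if $a(g)=0$.
\end{proposition}

\begin{proof}
Consider the map of Paragraph \ref{setting} with $\Gamma$ trivial and with $g(\nu)e^s$ in place of
$G_t$. It is of class $C^1$ in $(\log g,r,a)\in C^4(\sn)\times\mathcal U\times\rn$. By
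\eqref{linball} and the implicit function theorem, for $\log g$ small it has exactly one zero
$(r,a)$ in a fixed neighborhood of $(N,0)$. The expansion of $a(g)$ is obtained by projecting the
linearized equation on the spherical harmonics of degree one.

It remains to exclude other zeros. Let $\log g_j\to0$ in $C^4$, with $g_j$ smooth, and let
$(r_j,a_j)$ be any corresponding zeros. Arguing as in Paragraph \ref{compact}, every subsequence of
$(r_j,a_j)$ has a further subsequence which converges in $\mathcal U\times\rn$ to a zero for
$g\equiv1$. By Paragraph \ref{initial} this zero is $(N,0)$. So $(r_j,a_j)$ lies in the above
neighborhood for large $j$.
\end{proof}

\end{document}
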